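\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cas}{\mathcal{C}}
\newcommand{\Mom}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}

\title{Completeness of the Casimir Invariants of\\ Lie--Poisson Bracket Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the derivative-free Casimir invariants of Lie--Poisson bracket extensions are complete. The result holds for extensions of the canonical bracket of every order and type, in every dimension. Any Casimir invariant that is continuous in some $L^p$, $p<\infty$, is a function of an explicit sequence of moments and of the fields that have no dynamics. Neither locality nor differentiability is assumed. Two smooth states that share these invariants are joined by a motion that is Hamiltonian up to an arbitrarily small forcing. More generally, the least forcing that leads from one state to another equals the largest change in a normalized Casimir invariant. For extensions with a single real eigenvector we also classify the generic symplectic leaves on a closed surface exactly. Low-beta and compressible reduced magnetohydrodynamics serve as examples.
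\end{abstract}

\section{Introduction}

This paper settles the completeness problem for the Casimir invariants of Lie--Poisson brackets built by extension. An extension couples $n$ copies of the bracket of the two-dimensional ideal fluid, or of the Vlasov equation, through a constant tensor. Such brackets underlie stratified flow~\cite{Benjamin}, reduced magnetohydrodynamics (MHD)~\cite{MH}, and four-field models of tokamak dynamics~\cite{HHM}. Thiffeault and Morrison~\cite{TM,Thesis} classified them to low order. They also reduced the search for invariants of the form $\int C(\xi)$ to a linear system of differential equations for $C$, which they solved in the nondegenerate case and in some degenerate ones.

These invariants are routinely used in place of the constraints themselves. In the energy-Casimir method one varies the energy over all states with given values of the invariants~\cite{HMRW}, although the bracket allows only the dynamically accessible states~\cite{Morrison}. Two questions follow. Does the derivative-free form miss any invariants? Can a state be carried to every other state with the same invariants?

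For a single field the answers are known. The motion is a rearrangement~\cite{Gardner}, and Hamiltonian diffeomorphisms approximate every rearrangement in measure~\cite{Katok}. Hence an $L^p$-continuous invariant depends only on the distribution of the field. The exact classification of generic leaves on a surface, asked for in~\cite{AK}, is due to Izosimov, Khesin and Mousavi~\cite{IKM,IK}. In three dimensions, the helicities generate all invariants that are differentiable with a regular kernel, both for the Euler equation~\cite{EPT} and for MHD~\cite{KPY}.

For coupled fields the motion is not a rearrangement, and we know of no earlier completeness result for the brackets of~\cite{TM}. The distribution of the fields changes, by amounts that involve their derivatives. When the tensor has complex eigenvalues, the equations of motion need not even generate a flow. We nevertheless answer both questions for every extension. Every continuous Casimir invariant is determined by the derivative-free ones, and these are the only obstruction to accessibility under arbitrarily weak forcing. The latter statement is the zero case of an exact formula for the least forcing needed to pass between any two states. With no forcing at all there are finer invariants. We determine these for generic states of a class of brackets that includes low-beta and compressible reduced MHD.

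The paper is arranged as follows. Section~\ref{sec:brackets} describes the brackets and states the two general theorems. In Section~\ref{sec:mean} we construct a family of exact motions and show that the Casimir condition is a mean value property for them. In Section~\ref{sec:solution} we assemble these motions into chains and prove the theorems. Section~\ref{sec:leaves} classifies the generic leaves on a surface. Examples are given in Section~\ref{sec:examples}, and Section~\ref{sec:discussion} discusses the scope of the results. Two auxiliary facts are treated in the appendices.

\section{Lie--Poisson Brackets and Accessibility}\label{sec:brackets}

We first recast an extension as a commutative algebra and define accessibility. We then describe the derivative-free invariants and state the results.

\subsection{Extensions and Their Motions}

Let $M$ be a connected symplectic manifold without boundary and of finite volume. Let $m$ be its Liouville measure, scaled so that $m(M)=1$. Closed surfaces, bounded planar domains and bounded regions of a kinetic phase space are all allowed. The inner bracket $[\,,\,]$ is the Poisson bracket of $M$. An extension of order $n$ is the bracket
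\[
 [\alpha,\beta]_\lambda=W_\lambda{}^{\mu\nu}[\alpha_\mu,\beta_\nu]
\]
on $n$-tuples of functions in $C_c^\infty(M)$, where $W$ is symmetric in its upper indices and the matrices $W^{(\nu)}$ commute~\cite{TM}. These conditions say that $e^\mu e^\nu=W_\lambda{}^{\mu\nu}e^\lambda$ makes $A=\R^n$ a commutative associative algebra. The extension is thus the current algebra $C_c^\infty(M)\otimes A$. Semidirect extensions have a unit, and solvable extensions have nilpotent $A$. We assume neither.

The algebra acts on $V=A^*$ by $(av)(b)=v(ab)$. We fix any norm $|\cdot|$ on $V$. A \emph{state} is a bounded measurable map $\xi:M\to V$. The equations of motion are
\begin{equation}\label{motion}
 \partial_t\xi=[f,\xi],\qquad\text{that is,}\qquad
 \partial_t\xi^\nu=W_\lambda{}^{\mu\nu}[f_\mu,\xi^\lambda],
\end{equation}
where the $A$-valued function $f$ is, up to sign, the functional derivative of the Hamiltonian. For $f=ha$, with $h$ a real function and $a\in A$, we have $[f,\xi]=a[h,\xi]$.

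A \emph{path} is a uniformly bounded family $\xi_t$ of smooth states, $0\le t\le1$, together with $A$-valued functions $f_t$ supported in a fixed compact set. Both are smooth in $(t,x)$ on each of finitely many time intervals, and $\xi_t$ is continuous in $t$. The \emph{forcing} of the path is
\[
 r_t=\partial_t\xi_t-[f_t,\xi_t].
\]
The path is \emph{ideal} if $r=0$. Two smooth states joined by an ideal path are dynamically accessible from each other, and we say that they lie on the same \emph{leaf}. For a bounded open convex set $U\subset V$ we put
\begin{equation}\label{cost}
 d_U(\xi,\eta)=\inf\int_0^1\|r_t\|_{L^1}\,dt ,
\end{equation}
the infimum being over paths from $\xi$ to $\eta$ with values in $U$. The set $U$ is a bound on the amplitude of the fields.

A \emph{Casimir invariant} is a functional on states that is constant along ideal paths. We call it \emph{continuous} if $F[\xi_j]\to F[\xi]$ whenever the $\xi_j$ are uniformly bounded and converge to $\xi$ in $L^1$. Continuity in any $L^p$ norm with $p<\infty$ implies this.

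\subsection{Derivative-free Invariants}

Let $AV$ be the span of the vectors $av$, and write $\bar z$ for the class of $z$ in $V/AV$. Since $[f,\xi]$ lies in $AV$, ideal paths preserve $\bar\xi$ pointwise. These are the fields with no dynamics. They are absent when $A$ has a unit.

The Casimir condition of~\cite[Section 5.1]{TM} is $W_\lambda{}^{\mu\nu}C_{,\mu\sigma}=W_\sigma{}^{\mu\nu}C_{,\mu\lambda}$. In terms of directional derivatives it reads
\begin{equation}\label{cond}
 \partial_{av}\partial_wC=\partial_v\partial_{aw}C\qquad(a\in A,\ v,w\in V).
\end{equation}
By a \emph{derivative-free invariant} on $U$ we mean a functional
\[
 \Cas[\xi]=\sum_{\ell=1}^L\int_{Q_\ell}C_\ell(\xi)\,dm ,
\]
where $Q_1,\dots,Q_L$ is a measurable partition of $M$, the $C_\ell\in C^\infty(U)$ are bounded solutions of~\eqref{cond}, and
\begin{equation}\label{cond2}
 \partial_{av}C_\ell=\partial_{av}C_1\qquad(a\in A,\ v\in V,\ 1\le\ell\le L).
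\end{equation}
As $U$ is convex, \eqref{cond2} says that $C_\ell-C_1$ depends only on $\bar z$. When $A$ has a unit, $\Cas$ is therefore a single integral $\int C(\xi)\,dm$ plus a constant. We call $\Cas$ \emph{normalized} if every $C_\ell$ is 1-Lipschitz.

\begin{lemma}\label{conserve}
If $\Cas$ is normalized, then along any path in $U$
\[
 |\Cas[\xi_1]-\Cas[\xi_0]|\le\int_0^1\|r_t\|_{L^1}\,dt .
\]
\end{lemma}

\begin{proof}
For fixed $a$, condition~\eqref{cond} says that the one-form $v\mapsto\partial_{av}C_1$ is closed. It is therefore the differential of a function $\Psi_a$ on $U$. For $f=ha$, condition~\eqref{cond2} gives $dC_\ell(\xi)[f,\xi]=[h,\Psi_a(\xi)]$ for every $\ell$, and this integrates to zero over $M$. Every $f$ is a sum of such terms. Finally, $|dC_\ell(\xi)r|\le|r|$.
\end{proof}

The polynomial solutions of~\eqref{cond} have a uniform description. Let $\mathcal I$ be the ideal of the symmetric algebra $\operatorname{Sym}V$ generated by the quadrics $av\cdot w-v\cdot aw$. We define the \emph{moments}
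\begin{equation}\label{moments}
 \Mom_k[\xi]=\int_M\xi^k\,dm\ \in\ \operatorname{Sym}^kV/\mathcal I_k ,\qquad k\ge1 .
\end{equation}
A homogeneous polynomial of degree $k$ has the form $C(z)=\lambda(z^k)$, with $\lambda$ a linear form on $\operatorname{Sym}^kV$. Then $\partial_v\partial_wC=k(k-1)\lambda(v\cdot w\cdot z^{k-2})$, so $C$ solves~\eqref{cond} exactly when $\lambda$ vanishes on $\mathcal I_k$. Two states thus have the same moments if and only if they give the same integral to every polynomial solution. By Lemma~\ref{conserve}, the moments are Casimir invariants.

\subsection{Statement of the Results}

The first theorem says that the bound in Lemma~\ref{conserve} is the only one.

\begin{theorem}[Duality]\label{duality}
Consider any extension. Let $U\subset V$ be bounded, open and convex, and let $\xi$ and $\eta$ be smooth states with values in a compact subset of $U$. Then
\[
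 d_U(\xi,\eta)=\sup_{\Cas}\ \bigl(\Cas[\eta]-\Cas[\xi]\bigr),
\]
where $\Cas$ runs over the normalized derivative-free invariants on $U$.
\end{theorem}

\begin{theorem}[Completeness]\label{complete}
Consider any extension. For two states $\xi$ and $\eta$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\bar\xi=\bar\eta$ almost everywhere, and $\Mom_k[\xi]=\Mom_k[\eta]$ for all $k\ge1$;
\item[(ii)] $F[\xi]=F[\eta]$ for every continuous Casimir invariant $F$.
\end{enumerate}
If $\xi$, $\eta$ and $U$ are as in Theorem~\ref{duality}, these are also equivalent to
\begin{enumerate}
\item[(iii)] for all $1\le p<\infty$ and $\eps>0$ there is a path in $U$ from $\xi$ to $\eta$ with $\int_0^1\|r_t\|_{L^p}\,dt<\eps$.
\end{enumerate}
\end{theorem}

In particular, when $A$ has a unit, every continuous Casimir invariant is a function of the moments alone. For $A=\R$ the right-hand side in Theorem~\ref{duality} is the Kantorovich--Rubinstein distance between the distributions of $\xi$ and $\eta$, and both theorems are classical.

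\section{A Mean Value Property}\label{sec:mean}

We now construct exact solutions of~\eqref{motion} for an arbitrary algebra. In Section~\ref{sec:ellipses} we show that they can be carried out on any measurable part of the fluid, up to a small error. In Section~\ref{sec:moves} we show that the only densities they all conserve are those of the derivative-free invariants. The set $U$ is fixed throughout, and the \emph{law} of a measurable map on $M$ is the image of $m$ under it.

\subsection{Rotating Ellipses}\label{sec:ellipses}

For $a\in A$ and $v,w\in V$ put
\begin{equation}\label{ellipse}
 \gamma_t(\phi)=\cos(\phi+ta)\,v+\sin(\phi+ta)\,w ,
\end{equation}
where $\phi+ta$ is regarded as an operator on $V$. For each $t$ this is an ellipse centered at the origin, possibly degenerate. It has been turned through the ``angle'' $ta$, which in general changes its shape. It satisfies
\begin{equation}\label{transport}
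 \partial_t\gamma_t=a\,\partial_\phi\gamma_t .
\end{equation}
The reversed family $\gamma_{1-t}$ is again of the form~\eqref{ellipse}, with data $(-a,\gamma_1(0),\gamma_1(\pi/2))$.

Call $(z,\gamma)$ \emph{admissible} if $z+\gamma_t(\phi)\in U$ for all $\phi$ and all $t\in[0,1]$. Let $P_{z,\gamma}$ then be the distribution of the pair $(z+\gamma_0(\phi),\,z+\gamma_1(\phi))$ when $\phi$ is uniform on the circle. A pair of states $(\zeta,\zeta')$ with values in $U$ is a \emph{step} if its law is a weak limit of convex combinations of such measures.

We need the following form of Katok's Basic Lemma~\cite{Katok}. Its proof is recalled in Appendix~\ref{apx:katok}.

\begin{lemma}\label{katok}
Let $\Xi$ and $\Xi_j$ be uniformly bounded measurable maps from $M$ to a finite-dimensional vector space. If the laws of the $\Xi_j$ converge weakly to the law of $\Xi$, there are compactly supported Hamiltonian diffeomorphisms $g_j$ such that $\Xi_j\circ g_j\to\Xi$ in $L^1$.
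\end{lemma}

\begin{lemma}\label{realize}
If $(\zeta,\zeta')$ is a step, there are ideal paths $\sigma^j_t$ in $U$ with $\sigma^j_0\to\zeta$ and $\sigma^j_1\to\zeta'$ in $L^1$. Consequently $F[\zeta]=F[\zeta']$ for every continuous Casimir invariant $F$.
\end{lemma}

\begin{proof}
Consider first a finite convex combination $P=\sum_ic_iP_{z_i,\gamma^i}$, and let $\eps>0$. By Vitali's covering theorem, almost all of $M$ is covered by disjoint closed balls of Darboux charts, each of measure as small as we wish. Choose finitely many of them and give each an index $i$, so that the balls of index $i$ have total measure within $\eps$ of $c_i$. Let $\sigma$ be a smooth state, with values in the convex hull of the $z_i$, that equals $z_i$ on the balls of index $i$.

In a ball of index $i$, use Darboux coordinates centered at its center. Let $\phi$ be the polar angle in the $(q_1,p_1)$ plane and let $E=(q_1^2+p_1^2)/2$, so that $[E,u]=\partial_\phi u$. Take a smooth cutoff $0\le\chi\le1$ that is independent of $\phi$, has compact support in the open ball minus $\{E=0\}$, and equals $1$ except on a fraction $\eps$ of the ball. Take a second cutoff $\tilde\chi$, supported in the open ball and equal to $1$ near the support of $\chi$. In the ball put
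\[
 \sigma_t=z_i+\chi\,\gamma^i_t(\phi),\qquad f=\tilde\chi\,E\,a_i ,
\]
where $a_i$ is the element of $A$ that defines $\gamma^i$. Outside the balls put $\sigma_t=\sigma$ and $f=0$.

Near the support of $\chi$ we have $[f,\sigma_t]=a_i\,\partial_\phi\sigma_t=\partial_t\sigma_t$ by~\eqref{transport}. Elsewhere both sides vanish. The path is therefore ideal, and it stays in $U$ by convexity. As $\eps\to0$, the law of $(\sigma_0,\sigma_1)$ tends to $P$.

By a diagonal argument there are ideal paths in $U$ whose pairs of endpoints converge in law to $(\zeta,\zeta')$. Apply Lemma~\ref{katok} to these pairs. Composing $\sigma_t$ and $f$ with a symplectic diffeomorphism gives another ideal path, so the first claim follows. The second follows by continuity.
\end{proof}

\subsection{Moves and the Casimir Condition}\label{sec:moves}

To keep track of where the fluid is, we give it a label in $\{1,\dots,L\}$. A \emph{move} consists of
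\begin{itemize}
\item a family $\gamma$ of the form~\eqref{ellipse};
\item a step function $\ell(\phi)$ from the circle to the labels;
\item a function $T\ge0$ in $C_c^\infty(U)$, such that $(z,\gamma)$ is admissible for all $z$ in its support.
\end{itemize}
It defines $L$-tuples $T^t$ of nonnegative functions in $C_c^\infty(U)$,
\[
 T^t_k(y)=\frac1{2\pi}\int_{\{\ell(\phi)=k\}}T\bigl(y-\gamma_t(\phi)\bigr)\,d\phi .
\]
This is the density of the fluid of label $k$ at time $t$, when the centers of the ellipses have density $T$. The \emph{effect} of the move is $T^1-T^0$, and each of its components has integral zero. Let $S$ be the set of finite sums of effects. Moves can be reversed and $T$ can be scaled, so $S$ is a vector space.

\begin{lemma}\label{mean}
If an $L$-tuple $(C_\ell)$ of distributions on $U$ annihilates $S$, then it satisfies \eqref{cond} and~\eqref{cond2}.
\end{lemma}

\begin{proof}
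Fix $T\ge0$ in $C_c^\infty(U)$, and put $G_\ell(y)=\langle C_\ell,T(\cdot-y)\rangle$. This is smooth near $y=0$, and its derivatives there are the derivatives of $C_\ell$ tested against $T$. Fix $a$, $v$, $w$ and the labeling. For all small $h$ and all $s\in[0,1]$, the data $(sa,hv,hw)$ define a move. Hence $\int G_{\ell(\phi)}(h\gamma_s(\phi))\,d\phi$ does not depend on $s$. Differentiating at $s=0$ and dividing by $h$ gives
\[
 \int_0^{2\pi}dG_{\ell(\phi)}\bigl(h\cos\phi\,v+h\sin\phi\,w\bigr)\,\bigl(\cos\phi\,aw-\sin\phi\,av\bigr)\,d\phi=0 .
\]
If the label is constant, the term of order $h$ is $\pi(\partial_v\partial_{aw}-\partial_w\partial_{av})G_\ell(0)$. If the label is $\ell$ on $(0,\pi)$ and $1$ on $(\pi,2\pi)$, the term of order zero is $2\,\partial_{av}(G_1-G_\ell)(0)$. Both must vanish. Nonnegative test functions span $C_c^\infty(U)$, so the lemma follows.
\end{proof}

Conversely, if $C$ solves~\eqref{cond}, then by~\eqref{transport}
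\[
 \frac{d}{dt}\oint C(z+\gamma_t)\,d\phi=\oint\partial_\phi\Psi_a(z+\gamma_t)\,d\phi=0 .
\]
The Casimir condition thus says that the mean of $C$ over an ellipse is unchanged by rotation through any element of $A$. For $A=\mathbb C$ the condition is Laplace's equation, and an imaginary angle dilates a circle, so we recover the mean value theorem of Gauss. The general statement is an analogue of Asgeirsson's theorem for ultrahyperbolic equations~\cite{Asgeirsson}.

\section{Solution of the Completeness Problem}\label{sec:solution}

Moves act linearly on densities, so the Hahn--Banach theorem tells us what their sums can achieve. A related use of duality characterizes gradient Young measures~\cite{KP}. The remaining difficulty is that a move needs fluid with the right values to act on. We supply it by adding a thin background that takes all values in $U$ and is used many times over.

\subsection{Profiles and Chains}\label{sec:chains}

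Let $\xi$ and $\eta$ be states with values in a compact set $K\subset U$, and let $0<\eps<1$ be less than the distance from $K$ to $\partial U$. After discarding a null set, partition $M$ into sets $Q_1,\dots,Q_L$ of positive measure on each of which $\xi$ and $\eta$ oscillate by at most $\eps$. The \emph{labeled law} of a map on $M$ is the tuple of images of the measures $m|_{Q_\ell}$.

A \emph{profile} is a tuple $\rho$ of nonnegative densities on $U$ with $\int\rho_\ell=m(Q_\ell)$. A \emph{coupling} of two profiles $\rho,\rho'$ is a tuple of measures on $U\times U$ with marginals $\rho_\ell$ and $\rho_\ell'$. We use two facts about these.

\medskip\noindent
(a) \emph{Given profiles $\rho^{(0)},\dots,\rho^{(N)}$ and couplings of consecutive ones, there are states $\zeta_0,\dots,\zeta_N$ such that the labeled law of $(\zeta_k,\zeta_{k+1})$ is the $k$th coupling.}

Indeed, for each $\ell$ the couplings can be glued into a measure of mass $m(Q_\ell)$ on $U^{N+1}$~\cite[Lemma 7.6]{Villani}. Since $m$ has no atoms, this measure is the image of $m|_{Q_\ell}$ under a measurable map.

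\medskip\noindent
(b) \emph{Let $\Delta\in S$ and $b>0$. For all large $N$, if $\rho$ is any profile with all $\rho_\ell\ge b$, then $\rho+\Delta/N$ is a profile. The two have a coupling such that any pair of states realizing it is a step.}

To see this, write $\Delta=\Delta^+-\Delta^-$, where $\Delta^-$ is the sum of the tuples $T^0$ of the moves in $\Delta$ and $\Delta^+$ is the sum of their $T^1$. Take $N$ so large that $\Delta^-/N\le b$. Leave the part $\rho-\Delta^-/N\ge0$ in place. Send the part $\Delta^-/N$ to $\Delta^+/N$ by $z+\gamma_0(\phi)\mapsto z+\gamma_1(\phi)$, following each move. Summed over the labels, this coupling is an average of the $P_{z,\gamma}$, the part left in place corresponding to $\gamma=0$.

\medskip
Now let $\nu^0$ and $\nu^1$ be the labeled laws of $\xi$ and $\eta$. Let $\theta$ be a smooth probability density on $V$ supported in $\{|y|\le\eps\}$. Define
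\begin{equation}\label{profiles}
 \rho^i_\ell=(1-\eps)\,\theta*\nu^i_\ell+\eps\,\frac{m(Q_\ell)}{\operatorname{vol}U},\qquad
 \delta=\rho^1-\rho^0,\qquad
 b=\frac{\eps\,\min_\ell m(Q_\ell)}{2\operatorname{vol}U}.
\end{equation}
The components of $\delta$ lie in $C_c^\infty(U)$ and have integral zero. For $0\le t\le1$, the profile $\rho^0+t\delta$ is at least $2b$ everywhere.

Suppose that $\zeta$ has labeled law $\rho^0$, and that $\zeta'$ has a labeled law that differs from $\rho^1$ by at most $b$ in the supremum norm. Outside a set of measure $\eps$, the value of $\zeta$ at a point of $Q_\ell$ is within $\eps$ of $\xi(Q_\ell)$. The same holds for $\zeta'$ and $\eta$ outside a set of measure $2\eps$, because $Lb\operatorname{vol}U\le\eps$. With $c=2+2\operatorname{diam}U$ we obtain
\begin{equation}\label{ends}
 \|\zeta-\xi\|_{L^1}\le c\,\eps,\qquad \|\zeta'-\eta\|_{L^1}\le c\,\eps .
\end{equation}

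\subsection{The Duality Formula}

We now prove Theorem~\ref{duality}. Let $\Lambda\ge0$ be the supremum in its statement. Lemma~\ref{conserve} gives $d_U(\xi,\eta)\ge\Lambda$.

For the reverse inequality, give tuples of finite signed measures of zero mass on $U$ the Kantorovich--Rubinstein norm
\[
 \|\mu\|_{\rm KR}=\sum_\ell\ \sup\Bigl\{\int C\,d\mu_\ell:\ C\text{ is 1-Lipschitz}\Bigr\}.
\]
The linear forms of norm at most one are given by tuples of 1-Lipschitz functions~\cite{Weaver}. Also, any two profiles $\rho,\rho'$ have a coupling under which the total integral of $|z-z'|$ equals $\|\rho'-\rho\|_{\rm KR}$~\cite[Theorem 1.14]{Villani}.

By the Hahn--Banach theorem there is a tuple $(C_\ell)$ of 1-Lipschitz functions that annihilates $S$ and satisfies
\[
 \operatorname{dist}_{\rm KR}(\delta,S)=\sum_\ell\int C_\ell\,\delta_\ell .
\]
By Lemma~\ref{mean} it solves \eqref{cond} and~\eqref{cond2} in the sense of distributions. Fix $z_0\in U$ and $0<s<1$. The functions $s^{-1}C_\ell(z_0+s(z-z_0))$ are 1-Lipschitz solutions on a neighborhood of $\overline U$. Mollifying them and letting $s\to1$, we see that $(C_\ell)$ is a uniform limit of tuples that define normalized invariants. Therefore
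\[
 \sum_\ell\int C_\ell\,d(\nu^1_\ell-\nu^0_\ell)\le\Lambda .
\]
Convolution with $\theta$ changes each of the sums $\sum_\ell\int C_\ell\,d\nu^i_\ell$ by at most $\eps$. Hence $\operatorname{dist}_{\rm KR}(\delta,S)\le\Lambda+2\eps$, and we can choose $\Delta\in S$ with
\[
 \|\delta-\Delta\|_{\rm KR}\le\Lambda+3\eps .
\]

Take $N$ as in (b). For $k=0,\dots,N-1$ consider the transitions
\[
 \rho^0+\frac kN\,\delta\ \longrightarrow\ \rho^0+\frac kN\,\delta+\frac1N\,\Delta\ \longrightarrow\ \rho^0+\frac{k+1}N\,\delta .
\]
For the first use the coupling of (b). For the second use an optimal coupling, whose cost is $\|\delta-\Delta\|_{\rm KR}/N$. Fact (a) gives states $\zeta_0,\dots,\zeta_{2N}$ such that every $(\zeta_{2k},\zeta_{2k+1})$ is a step and
\[
 \sum_{k=0}^{N-1}\|\zeta_{2k+2}-\zeta_{2k+1}\|_{L^1}\le\Lambda+3\eps .
\]
By Lemma~\ref{realize}, replace each step by an ideal path in $U$ whose two endpoints are in error by at most $\eps/N$ in total. Join $\xi$, these $N$ paths, and $\eta$ by straight segments with $f=0$. A segment stays in $U$, and its cost in~\eqref{cost} is the $L^1$ distance between its ends. Using~\eqref{ends} for $\zeta_0$ and $\zeta_{2N}$, we find
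\[
 d_U(\xi,\eta)\le\Lambda+(4+2c)\,\eps .
\]
Letting $\eps\to0$ proves Theorem~\ref{duality}.\qed

\subsection{Continuous Invariants}

We turn to Theorem~\ref{complete}. The moments, and the integrals of $\bar\xi$ over measurable sets, are continuous Casimir invariants. Thus (ii) implies (i). Also (iii) implies (i), by Lemma~\ref{conserve} applied to polynomial solutions and by $\partial_t\bar\xi=\bar r$.

Assume (i). If $U$ is not given, take a large ball. A continuous functional need not be uniformly continuous, so errors spread along a chain would now be of no use. We need a chain that consists of steps alone.

We use the approximation theorem of Malgrange and Ehrenpreis~\cite[Section 7.6]{Hormander}. It states that on a convex open set, every smooth solution of a constant-coefficient system $P(\partial)C=0$ is a locally uniform limit of sums of solutions of the form polynomial times exponential. Such solutions are entire. The operators in~\eqref{cond} are real and homogeneous, so the real parts of the Taylor polynomials of an entire solution are again solutions. Hence \emph{on a convex open set, every smooth solution of~\eqref{cond} is a locally uniform limit of polynomial solutions.}

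We claim that $\delta$ lies in the closure of $S$ in the supremum norm. By the Hahn--Banach theorem, it is enough to show that a tuple $(C_\ell)$ of finite signed measures on $U$ that annihilates $S$ also annihilates $\delta$. Put $G_\ell(z)=\langle C_\ell,\theta(\cdot-z)\rangle$. These functions are smooth on the convex open set $U'\supset K$ of points at distance more than $\eps$ from the complement of $U$. By Lemma~\ref{mean} they satisfy \eqref{cond} and~\eqref{cond2} there. By~\eqref{profiles},
\[
 \sum_\ell\langle C_\ell,\delta_\ell\rangle=(1-\eps)\sum_\ell\int_{Q_\ell}\bigl(G_\ell(\eta)-G_\ell(\xi)\bigr)\,dm .
\]
The function $G_\ell-G_1$ depends only on $\bar z$, and $\bar\xi=\bar\eta$. We may therefore replace every $G_\ell$ by $G_1$. Now $G_1$ is a uniform limit on $K$ of polynomial solutions, and $\xi$ and $\eta$ have the same moments. The sum vanishes, which proves the claim.

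Choose $\Delta\in S$ within $b$ of $\delta$ in the supremum norm. The profiles $\rho^0+(k/N)\Delta$, $0\le k\le N$, are all at least $b$. For large $N$, facts (a) and (b) give states $\zeta_0,\dots,\zeta_N$ with these labeled laws, such that every consecutive pair is a step. By Lemma~\ref{realize},
\[
 F[\zeta_0]=F[\zeta_1]=\dots=F[\zeta_N]
\]
for every continuous Casimir invariant $F$. As $\eps\to0$, the states $\zeta_0$ and $\zeta_N$ stay in $U$ and converge in $L^1$ to $\xi$ and $\eta$, by~\eqref{ends}. This proves (ii).

For (iii), replace the steps by ideal paths and fill the gaps with segments, as before. For bounded states, convergence in $L^1$ implies convergence in $L^p$. For fixed $\eps$ and $N$, the inner gaps can thus be made as small in $L^p$ as we wish. The two outer gaps are $O(\eps^{1/p})$. This proves (iii), and with it Theorem~\ref{complete}.\qed

\section{Symplectic Leaves on a Surface}\label{sec:leaves}

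Without forcing, a smooth state retains finer invariants, as it does for a single field~\cite{IKM}. We now find all of them for generic states of extensions with one real eigenvector. It turns out to be enough to split the derivative-free invariants over the contours of one field. In this section $M$ is a closed connected surface.

\subsection{Extensions with a Single Eigenvector}

Suppose that $W$ is a single block with real eigenvalues. Then either $A$ is nilpotent (the solvable case), and we put $\nn=A$, or $A=\R1\oplus\nn$ with $\nn$ a nilpotent ideal (the semidirect case). The simultaneous eigenvectors of the $W^{(\nu)}$ form the space $\{a\in A:\nn a=0\}$, and \emph{we assume that it has dimension one}. In the semidirect case this is the nondegeneracy condition $\det W_{(n)}\neq0$ of~\cite{TM}. It holds for both reduced MHD brackets and for the Leibniz extensions of every order. Direct sums of such blocks can be treated block by block.

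Let $\mm$ be the image of $\nn$ in the operators on $V$, and let $B=\R\oplus\mm$. The quotient $V/\mm V$ is dual to the space of eigenvectors, so it is a line. By Nakayama's lemma $V=Be$ for some vector $e$. The map $b\mapsto be$ is injective because $B$ is commutative. We identify $V$ with $B$ and write
\[
 \xi=\psi+\xi',\qquad \psi:M\to\R,\quad \xi':M\to\mm .
\]

Assume that $\psi$ is a \emph{simple Morse function}: its critical points are nondegenerate and its critical values are distinct. This is an open and dense condition. The regular contours of $\psi$ are circles. They fill finitely many open annuli, which are the edges of the Reeb graph. On such an annulus let $\Gamma_c$ be the contour $\psi=c$, and define the measure $d\tau$ along it by $dm=d\tau\,dc$. The \emph{contour invariant} is the finite sum
\begin{equation}\label{J}
 J_\xi(\Gamma_c)=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\,\frac{d^{k-1}}{dc^{k-1}}\oint_{\Gamma_c}(\xi')^k\,d\tau\ \in\ \mm .
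\end{equation}

\begin{theorem}[Leaves]\label{leaves}
Under these assumptions, let $\xi$ and $\eta$ be smooth states whose scalar parts $\psi_\xi$ and $\psi_\eta$ are simple Morse functions.
\begin{enumerate}
\item[(a)] In the solvable case, they lie on the same leaf if and only if $\psi_\xi=\psi_\eta$ and $J_\xi=J_\eta$ on every regular contour.
\item[(b)] In the semidirect case, they lie on the same leaf if and only if those equalities hold for $\xi$ and $\eta\circ g$, for some Hamiltonian diffeomorphism $g$.
\end{enumerate}
\end{theorem}

Simple Morse functions were classified under Hamiltonian diffeomorphisms in~\cite{IKM}. On the sphere the complete invariant is the Reeb graph, together with the function and the measure induced on it. This graph is a tree whose vertices have distinct values, so it has no nontrivial automorphisms. Hence \emph{on the sphere, the generic leaves of a semidirect extension of this type are classified by the measured Reeb graph of $\psi$ and the function $J$ on its edges.}

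\subsection{Proof of the Classification}

Consider first ideal paths whose generator $f$ takes values in $\nn$. They leave $\psi$ fixed, and we show that they preserve $J$. On one of the annuli, let $\Phi(c)$ be a smooth function whose derivative has compact support in the open range of $c$. Extend $\Phi$ to $B$ by its finite Taylor series,
\[
 \Phi(\xi)=\sum_{k\ge0}\frac{1}{k!}\,\Phi^{(k)}(\psi)\,(\xi')^k .
\]
(Expansion in nilpotent variables is also the standard source of invariants of truncated current algebras~\cite{RT}.) The chain rule $d\Phi(\xi)=\Phi'(\xi)\,d\xi$ holds, so $\partial_t\Phi(\xi)=[f,\Phi(\xi)]$. The integral of the right-hand side over the annulus vanishes by Stokes' theorem, since $d\Phi(\xi)$ has compact support there. Integration by parts in $c$ gives
\[
 \int\bigl(\Phi(\xi)-\Phi(\psi)\bigr)\,dm=\int\Phi'(c)\,J_\xi(\Gamma_c)\,dc .
\]
As $\Phi'$ is an arbitrary test function, $J_\xi$ is conserved.

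Conversely, suppose that $\xi$ and $\eta$ have the same $\psi$ and the same $J$. Suppose also that $\eta-\xi$ takes values in $\mm^k$; this is true for $k=1$. Modulo $\mm^{k+1}$, only the first term of~\eqref{J} contributes to $J_\eta-J_\xi$. Hence
\[
 \oint_\Gamma(\eta-\xi)\,d\tau\equiv0\pmod{\mm^{k+1}}
\]
on every regular contour $\Gamma$. Choose $b_i\in\mm^k$ that form a basis modulo $\mm^{k+1}$, and write $\eta-\xi\equiv\sum u_ib_i$. Each real function $u_i$ has zero integral over every regular contour. By Appendix~\ref{apx:cohom}, $u_i=[h_i,\psi]$ for a smooth function $h_i$.

Let $f=\sum h_ib_i$, with the $b_i$ lifted to $\nn$. The series $\xi_t=\exp(t[f,\cdot\,])\,\xi$ terminates and defines an ideal path. Its endpoint satisfies
\[
 \xi_1\equiv\xi+[f,\psi]\equiv\eta\pmod{\mm^{k+1}} ,
\]
and it still has the same $\psi$ and $J$. Replace $\xi$ by $\xi_1$ and $k$ by $k+1$. Since $\mm$ is nilpotent, we reach $\eta$ after finitely many repetitions. This proves (a).

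In the semidirect case, write the generator of an ideal path as $f=h1+f'$ with $f'$ in $\nn$. Let $g_t$ be the Hamiltonian isotopy for which $\partial_t(u\circ g_t)=-[h_t,u]\circ g_t$ for all functions $u$. Then $\xi_t\circ g_t$ is an ideal path with the $\nn$-valued generator $f'\circ g_t$, which proves necessity in (b). For sufficiency, the argument above joins $\xi$ to $\eta\circ g$. A path whose generator is a multiple of the unit joins $\eta\circ g$ to $\eta$.\qed

\section{Examples}\label{sec:examples}

We apply the theorems to the two reduced MHD brackets and to a degenerate extension. A last example shows why the proofs need chains.

\subsection{Low-beta Reduced MHD}

Here $A=\R[s]/(s^2)$ and $\xi=\psi+s\omega$, where $\psi$ is the magnetic flux and $\omega$ the vorticity. Condition~\eqref{cond} is $\partial_\omega^2C=0$. By Theorem~\ref{complete}, every continuous Casimir invariant is a function of the integrals $\int\psi^k$ and $\int\omega\psi^{k}$.

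Take the norm $|\omega|+|\psi|$ and the rectangle $U=\{|\omega|<\omega_*,\ |\psi|<\psi_*\}$. By Theorem~\ref{duality}, the least forcing that leads from $(\omega_0,\psi_0)$ to $(\omega_1,\psi_1)$ is the supremum of
\[
 \int\bigl(\alpha(\psi_1)+\omega_1\beta(\psi_1)-\alpha(\psi_0)-\omega_0\beta(\psi_0)\bigr)\,dm
\]
over smooth functions with $|\beta|\le1$ and $|\alpha'|+\omega_*|\beta'|\le1$. The contour invariant is $J=s\oint\omega\,d\tau$. A generic leaf is thus determined by $\psi$, up to Hamiltonian diffeomorphism, and by the integral of the vorticity around each closed field line.

\subsection{Compressible Reduced MHD}

The algebra has basis $1,s_1,s_2,s_3$. The only nonzero product among the $s_i$ is $s_1s_2=-\beta_{\rm i}s_3$, with $\beta_{\rm i}\ne0$. With $v$ the parallel velocity and $p$ the pressure,
\[
 \xi=\psi-\beta_{\rm i}^{-1}(p\,s_1+v\,s_2)+\omega\,s_3 .
\]
The four components of $\int\xi^k$ are the polynomial members of the four families found in~\cite{TM}. By Theorem~\ref{complete} they determine all continuous Casimir invariants. By Theorem~\ref{leaves}, a generic leaf is determined by $\psi$, up to Hamiltonian diffeomorphism, and by the three contour functions
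\[
 \oint p\,d\tau,\qquad \oint v\,d\tau,\qquad \oint\omega\,d\tau+\frac1{\beta_{\rm i}}\,\frac{d}{dc}\oint p\,v\,d\tau .
\]

\subsection{A Degenerate Extension}

Let a vorticity $\omega$ advect two scalars $\psi_1$ and $\psi_2$. Then $A=\R[s_1,s_2]/(s_1,s_2)^2$, which has two eigenvectors. The solutions of~\eqref{cond} are $C=\text{const}\cdot\omega+C_0(\psi_1,\psi_2)$. Every continuous Casimir invariant is therefore a function of $\int\omega$ and of the joint law of $\psi_1$ and $\psi_2$.

On smooth states there are many other invariants, such as $\int[\psi_1,\psi_2]^2\,dm$, because brackets of advected scalars are advected. Theorem~\ref{complete} shows that whatever such invariants add is lost under arbitrarily weak forcing. The same conclusion holds for any extension, including those for which the conditions needed by the coextension method of~\cite{TM} fail.

\subsection{The Need for Repeated Forcing}

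One might hope that two states with the same invariants could always be joined by a single ideal path, after a small change of each. This is false.

Let $M$ be a surface. Let $A$ have the basis $s_i$, $u_{ij}$, $t_j$, where $i,j=1,2,3$, and let the only nonzero products be $s_iu_{ij}=t_j$ (no sum). Put $\psi_j=\xi(t_j)$ and $w_{ij}=\xi(u_{ij})$. Along an ideal path the $\psi_j$ are fixed, and the matrix $w$ changes by $[h_i,\psi_j]$ for some functions $h_i$. On a surface this change has rank at most two at every point.

Now let $z=\sum_is_i\,t_i^*\in AV$, where the $t_i^*$ are dual basis vectors. Then $z(u_{ij})=\delta_{ij}$. Also $z^2\in\mathcal I$, because $s_is_j=0$. For any nonzero bounded smooth function $\chi$ of mean zero, the states $0$ and $\chi z$ thus satisfy condition (i) of Theorem~\ref{complete}. But their matrices $w$ differ by $\chi$ times the identity, which has rank three wherever $\chi\neq0$. No sequence of ideal paths has endpoints that converge in measure to these two states. The forcing in Theorem~\ref{complete} can be made arbitrarily small, but it must act at intermediate times.

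\section{Discussion}\label{sec:discussion}

We have shown that the derivative-free form adopted in~\cite{TM} loses no continuous invariant, for any extension of the canonical bracket. The proof needs neither a normal form for the bracket nor a closed solution of the Casimir condition. It also gives the invariants a quantitative meaning: their change is exactly the price of passing from one state to another. Under an amplitude bound, a variational problem posed on a level set of the moments and of $\bar\xi$ therefore ranges over precisely the smooth states that can be reached with arbitrarily weak forcing.

The topology matters. The invariants of Section~\ref{sec:leaves} depend on how contours are connected, and this can be altered by a change that is small in $L^p$. Theorem~\ref{complete} makes no claim about functionals that are continuous only in the uniform norm or in a norm involving derivatives, such as the magnetic energy.

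Our exact classification of leaves is limited to generic states on surfaces and to blocks with one real eigenvector. We have not obtained one for blocks with several eigenvectors or with complex eigenvalues. Brackets that act on vector fields, such as that of three-dimensional MHD~\cite{MG}, also lie outside the present argument, since Lemma~\ref{katok} applies only to fields that transform as scalars.

\appendix

\section{Proof of Lemma~\ref{katok}}\label{apx:katok}

Give the group of measure-preserving automorphisms of $M$ its weak topology. Let $G$ be the closure of the compactly supported Hamiltonian diffeomorphisms. Katok's result~\cite{Katok} amounts to saying that $G$ is the whole group, and we recall why.

Divide a coordinate cube of a Darboux chart into equal subcubes. Two subcubes with a common face form a product $R\times Y$, where $R$ is a rectangle made of two squares in one of the planes $(q_i,p_i)$. Slightly shrunken copies of the two squares can be exchanged by a compactly supported Hamiltonian diffeomorphism of the open rectangle that is a translation on each. Multiply its Hamiltonian by a cutoff on $Y$ that equals $1$ on most of $Y$. In the limit we see that the exchange of the two subcubes belongs to $G$.

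These exchanges generate all permutations of the subcubes. As the subdivision is refined, such permutations are dense among the automorphisms supported in the cube~\cite{Halmos}. If two sets overlap in positive measure, the automorphisms supported in one or the other generate a dense subgroup of those supported in their union, as one sees by exchanging small subsets through the overlap. Since $M$ is connected and of finite volume, $G$ is the whole group.

Now partition a bounded set containing the ranges of $\Xi$ and the $\Xi_j$ into finitely many Borel sets $K_i$ of diameter at most $\eps$, whose boundaries are null for the law of $\Xi$. Then $m(\Xi_j^{-1}K_i)\to m(\Xi^{-1}K_i)$. For large $j$, some automorphism carries each $\Xi^{-1}K_i$ into $\Xi_j^{-1}K_i$, apart from a set of total measure less than $\eps$. Some compactly supported Hamiltonian diffeomorphism $g$ then does the same. Thus $\|\Xi_j\circ g-\Xi\|_{L^1}=O(\eps)$, and the lemma follows by letting $\eps\to0$ slowly with $j$.

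\section{Solution of $[h,\psi]=u$}\label{apx:cohom}

Let $\psi$ be a simple Morse function on a closed surface, and let $u$ be a smooth function with $\oint u\,d\tau=0$ on every regular contour. We show that $u=[h,\psi]$ for a smooth $h$. The argument is the standard one for Hamiltonian systems on surfaces (compare~\cite{CV,IKM}).

Functions that are constant on the components of the level sets commute with $\psi$, and they provide partitions of unity. It is therefore enough to solve the equation near each such component. Near a regular contour we integrate $u$ along the flow of $\psi$, starting from a transversal. The hypothesis makes the result single-valued.

Near an extremum, Morse coordinates turn the equation into $\partial_\phi h=\tilde u$, where $\tilde u$ is smooth and has mean zero on circles. If $R_s$ is rotation by $s$, a smooth solution is $h=(2\pi)^{-1}\int_0^{2\pi}s\,\tilde u\circ R_s\,ds$.

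Near a saddle, subtract the critical value and choose coordinates with $\psi=xy$. The equation becomes $(x\partial_x-y\partial_y)h=\tilde u$, with $\tilde u$ smooth. Every smooth germ has the form $\beta(xy)+(x\partial_x-y\partial_y)h$ with $\beta$ and $h$ smooth~\cite{CV,GS}. Subtracting a bracket $[h,\psi]$ from $u$ does not change its contour integrals, so we may assume that $\tilde u=\beta(xy)$ near the saddle.

Consider the contours $\psi=c$ that pass the saddle once. The integral of $u$ over them is a nonzero constant times $\beta(c)\log|c|$, plus a function that is smooth up to $c=0$. This integral vanishes, so $\beta$ is flat at $0$. Then $h=\frac12\beta(xy)\log|x/y|$ is smooth and solves the equation locally. We may thus assume that $u=0$ near the saddle.

The rest of a neighborhood of the critical figure eight consists of two strips. Let $G_1(c)$ and $G_2(c)$ be the increments of $h$ along them that the equation prescribes; these are smooth in $c$. On one side of the critical value each strip closes up by itself. There $G_1=G_2=0$, so both functions are flat at $c=0$. On the other side a contour runs through both strips, so $G_1+G_2=0$. Near the saddle, put $h=G_1(\psi)$ in the quadrant that follows the first strip on this second side, and $h=0$ in the other three quadrants. This function is smooth because $G_1$ is flat. Extending it along the two strips by integration gives values that match at the far ends, and hence the required solution.

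\begin{thebibliography}{99}

\bibitem{Benjamin} T.~B. Benjamin, ``Impulse, flow force and variational principles,'' IMA J. Appl. Math. {\bf 32}, 3 (1984).

\bibitem{MH} P.~J. Morrison and R.~D. Hazeltine, ``Hamiltonian formulation of reduced magnetohydrodynamics,'' Phys. Fluids {\bf 27}, 886 (1984).

\bibitem{HHM} R.~D. Hazeltine, C.~T. Hsu, and P.~J. Morrison, ``Hamiltonian four-field model for nonlinear tokamak dynamics,'' Phys. Fluids {\bf 30}, 3204 (1987).

\bibitem{TM} J.-L. Thiffeault and P.~J. Morrison, ``Classification and Casimir invariants of Lie--Poisson brackets,'' Physica D {\bf 136}, 205 (2000); arXiv:math-ph/9904010.

\bibitem{Thesis} J.-L. Thiffeault, {\em Classification, Casimir Invariants, and Stability of Lie--Poisson Systems}, Ph.D. thesis, University of Texas at Austin, 1998; arXiv:math-ph/0009017.

\bibitem{HMRW} D.~D. Holm, J.~E. Marsden, T. Ratiu, and A. Weinstein, ``Nonlinear stability of fluid and plasma equilibria,'' Phys. Rep. {\bf 123}, 1 (1985).

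\bibitem{Morrison} P.~J. Morrison, ``Hamiltonian description of the ideal fluid,'' Rev. Mod. Phys. {\bf 70}, 467 (1998).

\bibitem{Gardner} C.~S. Gardner, ``Bound on the energy available from a plasma,'' Phys. Fluids {\bf 6}, 839 (1963).

\bibitem{Katok} A.~B. Katok, ``Ergodic perturbations of degenerate integrable Hamiltonian systems,'' Math. USSR Izv. {\bf 7}, 535 (1973).

\bibitem{AK} V.~I. Arnold and B.~A. Khesin, {\em Topological Methods in Hydrodynamics} (Springer, New York, 1998).

\bibitem{IKM} A. Izosimov, B. Khesin, and M. Mousavi, ``Coadjoint orbits of symplectic diffeomorphisms of surfaces and ideal hydrodynamics,'' Ann. Inst. Fourier {\bf 66}, 2385 (2016); arXiv:1504.05629.

\bibitem{IK} A. Izosimov and B. Khesin, ``Classification of Casimirs in 2D hydrodynamics,'' Moscow Math. J. {\bf 17}, 699 (2017); arXiv:1702.01843.

\bibitem{EPT} A. Enciso, D. Peralta-Salas, and F. Torres de Lizaur, ``Helicity is the only integral invariant of volume-preserving transformations,'' Proc. Natl. Acad. Sci. USA {\bf 113}, 2035 (2016); arXiv:1602.04745.

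\bibitem{KPY} B. Khesin, D. Peralta-Salas, and C. Yang, ``A basis of Casimirs in 3D magnetohydrodynamics,'' Int. Math. Res. Not. (2021); arXiv:1901.04404.

\bibitem{Asgeirsson} L. Asgeirsson, ``\"Uber eine Mittelwertseigenschaft von L\"osungen homogener linearer partieller Differentialgleichungen 2. Ordnung mit konstanten Koeffizienten,'' Math. Ann. {\bf 113}, 321 (1937).

\bibitem{KP} D. Kinderlehrer and P. Pedregal, ``Characterizations of Young measures generated by gradients,'' Arch. Rational Mech. Anal. {\bf 115}, 329 (1991).

\bibitem{Villani} C. Villani, {\em Topics in Optimal Transportation} (American Mathematical Society, Providence, 2003).

\bibitem{Weaver} N. Weaver, {\em Lipschitz Algebras} (World Scientific, Singapore, 1999).

\bibitem{Hormander} L. H\"ormander, {\em An Introduction to Complex Analysis in Several Variables} (Van Nostrand, Princeton, 1966).

\bibitem{RT} M. Ra\"{\i}s and P. Tauvel, ``Indice et polyn\^omes invariants pour certaines alg\`ebres de Lie,'' J. Reine Angew. Math. {\bf 425}, 123 (1992).

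\bibitem{MG} P.~J. Morrison and J.~M. Greene, ``Noncanonical Hamiltonian density formulation of hydrodynamics and ideal magnetohydrodynamics,'' Phys. Rev. Lett. {\bf 45}, 790 (1980).

\bibitem{Halmos} P.~R. Halmos, {\em Lectures on Ergodic Theory} (Chelsea, New York, 1956).

\bibitem{CV} Y. Colin de Verdi\`ere and J. Vey, ``Le lemme de Morse isochore,'' Topology {\bf 18}, 283 (1979).

\bibitem{GS} V. Guillemin and D. Schaeffer, ``On a certain class of Fuchsian partial differential equations,'' Duke Math. J. {\bf 44}, 157 (1977).

\end{thebibliography}

\end{document}
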